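\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[text={16cm,24cm}]{geometry}

\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{df}{Definition}[section]
\newtheorem{ex}[df]{Example}
\theoremstyle{plain}
\newtheorem{lemma}[df]{Lemma}
\newtheorem{prop}[df]{Proposition}
\newtheorem{thm}[df]{Theorem}
\newtheorem{cor}[df]{Corollary}

\newcommand{\A}{\mathbb A}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\E}{\mathfrak E_D}
\newcommand{\Ev}{\mathfrak E^\vee_{D^\vee}}
\newcommand{\ext}{\mathrm{ext}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\begin{center}
{\LARGE The Big Orbit of a Smooth Gizatullin Surface}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

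\vspace{10pt}

{\small\noindent ABSTRACT. Kovalenko described finite sets that are invariant under all automorphisms of a smooth Gizatullin surface with a $(-1)$-completion. We give a short proof of his theorem, based on a three-term relation between regular functions and on a maximum principle. The proof also determines the complement of the big orbit exactly. This yields a criterion for homogeneity, and it shows that one clause of the original statement needs a correction.\par}

\tableofcontents

\section{Introduction}

We work over $\C$. A smooth affine surface $V$ is a \emph{Gizatullin surface} if it can be completed by a chain of smooth rational curves. Gizatullin \cite{Gi} proved that $\Aut(V)$ then has an orbit $O$ with finite complement, the \emph{big orbit}, and conjectured that $O=V$. Kovalenko disproved this in \cite{Ko1}, and in \cite{Ko2} he found invariant finite sets on a much larger class of surfaces. Our purpose is to give a simpler proof of the latter result.

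We leave aside $\A^2$ and $\A^1\times\C^*$, which are homogeneous. Then $V$ has a \emph{standard completion} $(X,D)$. This means that $D=C_0\cup\dots\cup C_n$ is a chain with self-intersection numbers $[[0,0,w_2,\dots,w_n]]$, where $n\geq2$ and $w_t\leq-2$. The degenerate fiber of the pencil $|C_0|$ consists of $C_2,\dots,C_n$ and some further curves, the \emph{feathers}. If all feathers are $(-1)$-curves, $X$ is called a \emph{$(-1)$-completion}.

For such an $X$, let $A_t\subseteq C_t$ be the set of points at which a feather is attached. We write $F_{t,\lambda}$ for the feather at $\lambda\in A_t$, and $F^\vee_{t,\lambda}$ for its matching feather in the reversed completion $(X^\vee,D^\vee)$. Each index $t\in\{2,\dots,n\}$ is either \emph{inner} or \emph{outer}, and there are two sets $\E$ and $\Ev$ of \emph{exceptional} inner indices. These notions are recalled in Section \ref{SecPrelim}. For inner $t$ we regard $A_t$ as a subset of $C_t\setminus(C_{t-1}\cup C_{t+1})\cong\C^*$, with $C_t\cap C_{t+1}$ at $0$, and put $G(A_t)=\{\alpha\in\C^*\mid\alpha A_t=A_t\}$.

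Let $t^\vee=n+2-t$. We call $X$ \emph{symmetric} if, for every $t$, we have $w_t=w_{t^\vee}$ and $A_{t^\vee}$ is the image of $A_t$ under a homothety ($t$ inner) or an affine transformation ($t$ outer). We call a pair $(i,j)$ \emph{frozen} if
$$i\leq j,\qquad i,i+1,\dots,j\ \text{are inner},\qquad i\notin\E,\qquad j\notin\Ev .$$

\begin{thm}\label{Main}
Let $(X,D)$ be a $(-1)$-completion of a smooth Gizatullin surface $V$. For an inner index $i\notin\E\cup\Ev$ and a $G(A_i)$-orbit $B\subseteq A_i$, let $O_{i,B}$ be the set of points $F_{i,\lambda}\cap F^\vee_{i,\lambda}$, $\lambda\in B$. If $X$ is symmetric, with $A_{i^\vee}=\alpha A_i$, include also the points $F_{i^\vee,\alpha\lambda}\cap F^\vee_{i^\vee,\alpha\lambda}$, $\lambda\in B$. Put $O_0=V\setminus\bigcup O_{i,B}$.
\begin{itemize}
\item[(1)] The sets $O_0$ and $O_{i,B}$ are $\Aut(V)$-invariant, and $O\subseteq O_0$.
\item[(2)] The complement $V\setminus O$ equals
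$$S=\bigcup_{(i,j)\ \mathrm{frozen}}\ \ \bigcup_{\lambda\in A_i,\ \mu\in A_j}F_{i,\lambda}\cap F^\vee_{j,\mu}.$$
In particular, $F_{i,\lambda}\setminus D\subseteq O$ if $i$ is outer or $i\in\E$, and $F^\vee_{i,\lambda}\setminus D^\vee\subseteq O$ if $i\in\Ev$.
\item[(3)] If $A_i\neq\emptyset$ for only one $i$, then $O_0$ and the $O_{i,B}$ are the orbits of $\Aut(V)$.
\end{itemize}
\end{thm}

This is \cite[Thm.~1.2]{Ko2}, with three differences. First, the equality $V\setminus O=S$ is not contained there, although \cite[Rem.~3.11]{Ko2} anticipates points with $i\neq j$. Second, symmetry in \cite{Ko2} involves no condition on the $w_t$. The invariant sets defined there are unions of ours. Third, \cite{Ko2} asserts $F_{i,\lambda}\setminus D\subseteq O$ also for $i\in\Ev$, a case not treated in its proof. \emph{This clause is false as printed} (Example \ref{Counter}). It holds with the matching feather in place of $F_{i,\lambda}$, and Corollary \ref{Criterion} says exactly when the printed version holds.

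The proof in \cite{Ko2}, the only one we know of, builds charts along a sequence of blow-ups and follows the power series of each elementary shift through four kinds of blow-up. It draws on \cite{Ko1} for the basic computations and for part (3). We keep Kovalenko's plan of comparing completions one step at a time, and his observation that exceptional components are those where an error term vanishes to first order only. But we compare global functions instead of charts. They satisfy three-term equations, and a maximum principle shows in one induction that a change of completion preserves both the equations and the points of $S$ (Proposition \ref{Compare}). This gives (1), and (2) needs in addition only first-order computations. We use no result of \cite{Ko1} or \cite{Ko2}, only the general theory of standard completions.

The functions in question are the correspondence fibrations of Flenner, Kaliman and Zaidenberg \cite{FKZ2}, to whom the use of shifts is also due. The equations have the form found by Christophersen and Stevens for smoothings of cyclic quotient singularities, see \cite{Ch}, \cite[\S3]{St} and \cite{NP}. For $n=3$, explicit equations were used to prove transitivity in \cite{AKP}.

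Section \ref{SecPrelim} collects the facts on completions that we need. Section \ref{SecProof} contains the proof of Theorem \ref{Main}, and Section \ref{SecEx} the example.

\section{Preliminaries}\label{SecPrelim}

\subsection{Standard completions}

Let $(X,D)$ be a standard completion of $V$. Choose functions $y$ and $u$ with polar divisors $C_0$ and $C_1$, such that $y$ vanishes on $C_2$. We recall two facts from \cite[Prop.~1.11]{FKZ1} and \cite[3.2.1]{FKZ2}. The fiber $\{y=0\}$ has simple normal crossings and consists of $C_2,\dots,C_n$ and the feathers, which are disjoint smooth rational curves meeting $D$ once each. The morphism $(u,y)\colon X\to\PP^1\times\PP^1$ is birational and contracts exactly the components of this fiber other than $C_2$.

Thus $\cO(V)[y^{-1}]=\C[u,y^{\pm1}]$. For large $N$, the derivation $y^N\partial/\partial u$ preserves $\cO(V)$ and is locally nilpotent. Its orbits in $\{y\neq0\}$ are infinite, so
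\begin{equation}\label{InFiber}
V\setminus O\subseteq\{y=0\}.
\end{equation}

A standard completion $X'$ is a \emph{fibered modification} of $X$ if the identity of $V$ extends to an isomorphism $X\setminus C_0\cong X'\setminus C_0'$. Then $X$ and $X'$ share the function $y$, the curves $C_2,\dots,C_n$ and the feathers. The \emph{reversion} $X^\vee$ is described in \ref{SubFrames}. The following result goes back to Danilov and Gizatullin \cite{DG}.

\begin{prop}[{\cite[Prop.~2.3.3]{FKZ2}; see also \cite[Thm.~3.0.2]{BD}}]\label{Factor}
Any two standard completions of $V$ are joined by a finite sequence of reversions and fibered modifications.
\end{prop}

Put $C_t^\circ=C_t\setminus C_{t-1}\cong\A^1$. Let $D_\ext^{\geq k}$ be the union of $C_k,\dots,C_n$ and the feathers attached to them. Our maximum principle is a case of the usual negativity argument.

\begin{lemma}\label{Max}
Suppose that $\phi\in\cO(V)[y^{-1}]$ has no pole along $C_k$, where $k\geq2$. If $E\neq C_k$ is a component of $D_\ext^{\geq k}$, then $\phi$ is regular at every point of $E$, hence constant on $E$.
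\end{lemma}

\begin{proof}
Let $N$ be the part of the polar divisor of $\phi$ supported on these curves $E$. No other polar curve meets them, so $0=\dv(\phi)\cdot N\geq-N^2$. A proper part of a fiber has negative definite intersection form. Hence $N=0$.
\end{proof}

\subsection{$(-1)$-completions and exceptional components}\label{SubToric}

Let $X$ be a $(-1)$-completion. Contracting the feathers turns the fiber into a chain with weights $-e_t$, where $e_t=|w_t|-\#A_t$. This chain grows out of $C_2\subseteq\PP^1\times\PP^1$ by blow-ups at nodes and at smooth points of the last curve. The former create the \emph{inner} components. The others, including $C_2$ and $C_n$, are \emph{outer}.

These blow-ups are toric in coordinates $(x,y)$ with $x\in u+\C[y]$. Indeed, by induction the last curve has an affine coordinate $x/y^m$, and replacing $x$ by $x-cy^m$ moves any given point to its origin without affecting the earlier blow-ups. In the same way we arrange that no point of $A_n$ is fixed by the torus. Put
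$$\rho_t=(p_t,q_t)=(\ord_{C_t}x,\ \ord_{C_t}y)\quad(2\leq t\leq n),\qquad q_1=q_{n+1}=0 .$$
The outer components have the vectors $(0,1),(1,1),(2,1),\dots$, and a blow-up at a node inserts the sum of two neighboring vectors. So $t$ is outer if and only if $q_t=1$, the slopes $p_t/q_t$ increase, and
\begin{equation}\label{Fan}
\det(\rho_{t+1},\rho_t)=1\quad(2\leq t<n),\qquad\rho_{t-1}+\rho_{t+1}=e_t\rho_t\quad(2<t<n).
\end{equation}
In particular, the \emph{multiplicity sequence} $q=(q_t)$ determines the $\rho_t$ and the $e_t$.

Let $\delta_t$ and $\delta_t^\vee$ be the least positive residues of $-p_t$ and $p_t$ modulo $q_t$. If $k<t<l$, where $k$ and $l$ are consecutive outer indices, then
$$\rho_t=\delta_t\rho_k+\delta_t^\vee\rho_l,\qquad q_t=\delta_t+\delta_t^\vee .$$
The \emph{exceptional} components of \cite[Def.~3.4]{Ko2} are those obtained from $C_k\cup C_l$ by repeatedly blowing up the node on $C_l$. Their vectors have the form $\rho_k+\nu\rho_l$, and $\E$ is the set of their indices. The set $\Ev$ consists of those $t$ for which $t^\vee$ is exceptional for $X^\vee$. By the Matching Principle \cite[Prop.~3.3.1]{FKZ2}, equally many feathers are born on $C_t$ and on $C^\vee_{t^\vee}$, so the chain belonging to $X^\vee$ is ours read backwards. Its vectors are $(p_nq_t-p_t,q_t)$, which interchanges $\delta$ and $\delta^\vee$. Therefore
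$$\E=\{t\ \text{inner}\mid\delta_t=1\},\qquad\Ev=\{t\ \text{inner}\mid\delta_t^\vee=1\}.$$

\subsection{Correspondence fibrations and matching feathers}\label{SubFrames}

Let $X$ be any standard completion. Its reversion is the last term of a sequence of completions $X=W_2,W_3,\dots,W_{n+1}=X^\vee$, where $W_t$ has the boundary
$$C_2^*,\dots,C_{t-1}^*,C_t^*,C_{t-1},C_t,\dots,C_n\quad\text{of type}\quad[[w_2,\dots,w_{t-1},0,0,w_t,\dots,w_n]].$$
Here $C_2^*=C_0$, and $C_t^*$ becomes the component $C^\vee_{t^\vee}$ of $D^\vee$. One passes from $W_t$ to $W_{t+1}$ by elementary transformations of the ruling $|C_{t-1}|$, which replace its fiber $C_{t-1}$ by $C_{t+1}^*$ (see \cite[3.3.2]{FKZ2}). So there are functions $u_1,\dots,u_{n+1}\in\cO(V)$, each unique up to an affine transformation, such that $u_{t-1}$ and $u_t$ have the polar divisors $C_t^*$ and $C_{t-1}$ on $W_t$.

For $2\leq t\leq n$ put
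$$U_t=W_t\setminus C_{t-1}=W_{t+1}\setminus C_{t+1}^*\ \supseteq\ X\setminus(C_0\cup\dots\cup C_{t-1}).$$
Then $u_t\colon U_t\to\A^1$ is a $\PP^1$-fibration with sections $C_t^*$ and $C_t$. The functions $u_{t-1}$ and $u_{t+1}$ are morphisms $U_t\to\PP^1$, and these two sections are their respective polar divisors.

\begin{df}
A \emph{frame} of $X$ consists of two functions $a_t,b_t\in u_t+\C$ for each $t$, such that $a_t$ vanishes on $C_{t+1}$ if $t<n$, and $b_t$ vanishes on $C_{t-1}^*$ if $t>2$. We put $\gamma_t=b_t-a_t\in\C$ and take $y=a_1$, $u=a_2$. The \emph{reversed frame} $a^\vee_{t^\vee}=b_t$, $b^\vee_{t^\vee}=a_t$ is a frame of $X^\vee$.
\end{df}

The $a_t$ with $t<n$ and the $b_t$ with $t>2$ are determined by $X$ up to scalars. Part (c) of the next lemma is a case of the matching of feathers in \cite[\S3.3]{FKZ2}.

\begin{lemma}\label{Frame}
Let $2\leq t\leq n$.
\begin{itemize}
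\item[(a)] The function $a_t$ is a coordinate on $C_t^\circ$ and vanishes on $D_\ext^{\geq t+1}$. The function $1/b_{t+1}$ is a local equation of $C_t$ along $C_t^\circ$.
\item[(b)] We have $a_{t-1}b_{t+1}=f_t(a_t)$ for a polynomial $f_t$ of degree $|w_t|$.
\item[(c)] Let $\lambda$ be a root of $f_t$, with $\lambda\neq0$ if $t<n$ and $\lambda\neq-\gamma_t$ if $t>2$. Then the fiber $\{a_t=\lambda\}$ consists of a feather $F_{t,\lambda}$ attached to $C_t$ and a feather $F^\vee_{t,\lambda}$ of $X^\vee$ attached to $C_t^*$, the matching feather. In $V$ these are the affine lines
$$F_{t,\lambda}=\{a_t=\lambda,\ a_{t-1}=0\},\qquad F^\vee_{t,\lambda}=\{a_t=\lambda,\ b_{t+1}=0\},$$
with coordinates $b_{t+1}$ and $a_{t-1}$ respectively. They meet in one point.
\item[(d)] The degrees of $b_{t+1},b_{t+2},\dots,b_{n+1}$ on the line $F_{t,\lambda}\cap V$ increase strictly.
\end{itemize}
\end{lemma}

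\begin{proof}
Part (a) is clear from the description of $U_t$.

(b) On a general fiber of $a_t$, the function $a_{t-1}$ has a simple pole at $C_t^*$ and a zero at $C_t$, and for $b_{t+1}$ it is the other way round. So their product is a function of $a_t$. Its zeros on $C_t^\circ$ are the intersections of $C_t$ with the rest of the fiber $\{a_{t-1}=0\}$ of $W_t$. The curve $C_t$ has multiplicity one in that fiber, because it meets the section $C_{t-1}$. Hence there are $-C_t^2=|w_t|$ zeros, counted with multiplicity, and no poles.

(c) The fiber contains no boundary curve. As $V$ is affine, each of its components meets one of the two sections. On the component meeting $C_t$, the function $b_{t+1}$ has a single simple pole. So it is a coordinate there, and $a_{t-1}=0$ by (b). This component is a complete curve in $V\cup C_t^\circ$, hence $y$ vanishes on it and it is a feather. The component meeting $C_t^*$ is treated symmetrically, and the two meet because the fiber is connected.

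(d) By (b), the degrees satisfy $d_t=0$, $d_{t+1}=1$ and $d_{s+1}=|w_s|d_s-d_{s-1}$, with $|w_s|\geq2$.
\end{proof}

\section{Surfaces with a $(-1)$-completion and Their Orbits}\label{SecProof}

\subsection{The equations of a frame}

The completions in Proposition \ref{Factor} need not be $(-1)$-completions. The following property is the one that survives each step.

\begin{df}
Let $q$ be the multiplicity sequence of a $(-1)$-completion, or its reverse. Inner and outer indices, frozen pairs, and the data $\rho_t,e_t,\delta_t,\delta_t^\vee$ are understood with respect to $q$. Let $P=(P_2,\dots,P_n)$ be nonzero polynomials with simple roots, such that $P_t(0)\neq0$ for inner $t$. A frame of a standard completion has \emph{type} $(q,P)$ if for $2\leq t\leq n$
\begin{equation}\label{Eq}
\begin{aligned}
a_{t-1}b_{t+1}&=a_t^{q_{t+1}}b_t^{q_{t-1}}P_t(a_t)&&\text{if $t$ is outer,}\\
a_{t-1}b_{t+1}&=a_t^{e_t}P_t(a_t)\quad\text{and}\quad a_t=b_t&&\text{if $t$ is inner.}
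\end{aligned}
\end{equation}
\end{df}

The reversed frame then has type $(q^\vee,P^\vee)$, where $q^\vee_{t^\vee}=q_t$ and $P^\vee_{t^\vee}(b_t)=P_t(a_t)$. Put $Z_t=b_{t+1}^{q_t}/a_t^{q_{t+1}}$, so that $Z_1=1/y$ and $Z_n=b_{n+1}$. From \eqref{Eq} we get
\begin{equation}\label{Z}
Z_t=Z_{t-1}P_t(a_t)^{q_t}=\frac1y\prod_{s=2}^tP_s(a_s)^{q_s}\ \in\ \cO(V)[y^{-1}].
\end{equation}
For consecutive outer indices $k<l$ we also have
\begin{equation}\label{Mono}
b_t=a_k^{q_t}Z_k^{\delta_t^\vee}\prod_{k<s<t}P_s(a_s)^{\det(\rho_t,\rho_s)}\qquad(k<t\leq l),
\end{equation}
with all exponents positive. For $t=k+1$ this is the definition of $Z_k$. The rest follows by induction from \eqref{Eq} and \eqref{Fan}, since $\delta_t^\vee=\det(\rho_t,\rho_k)$.

\begin{lemma}\label{Type}
\emph{(a)} Every frame of a $(-1)$-completion has some type $(q,P)$.

\emph{(b)} A standard completion with a frame of type $(q,P)$ is a $(-1)$-completion if and only if $P_t(0)\neq0$ for all $t<n$. In that case $q$ is its multiplicity sequence, and $A_t$ is the set of roots of $P_t$ in the coordinate $a_t$.
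\end{lemma}

\begin{proof}
Since $F\cdot\dv(y)=0$, a feather $F$ attached to $C_t$ is a $(-1)$-curve if and only if $\ord_Fy=\ord_{C_t}y$.

(a) Let $q$ be the multiplicity sequence. Suppose that the $P_s$ with $s<t$ have been found and do not vanish at $0$. By Lemma \ref{Frame}(b),
$$Z_t/Z_{t-1}=f_t(a_t)^{q_t}/\bigl(a_t^{q_{t+1}}b_t^{q_{t-1}}\bigr)$$
is a function of $a_t$, so we can compute it on $C_t^\circ$. There $yZ_{t-1}$ is a nonzero constant by \eqref{Z}, and $yZ_t$ has the divisor $q_tA_t$ by Lemma \ref{Frame}(a). Hence $Z_t/Z_{t-1}=P_t(a_t)^{q_t}$, where $P_t$ has simple roots, exactly at $A_t$. If $q_t>1$, then $a_t^{q_{t+1}}b_t^{q_{t-1}}$ is a $q_t$-th power and $\gcd(q_t,q_{t+1})=1$, which forces $a_t=b_t$. Multiplying $P_t$ by a root of unity gives \eqref{Eq}.

(b) Suppose that $P_s(0)\neq0$ for all $s<n$. By \eqref{Z}, $yb_{t+1}^{q_t}$ restricts on $C_t^\circ$ to a nonzero constant times $a_t^{q_{t+1}}P_t(a_t)^{q_t}$. So $y$ has order $q_t$ along $C_t$ and along each feather attached to it, and these feathers sit at the roots of $P_t$. If instead $P_s(0)=0$ for some $s<n$, then \eqref{Z} with $t=n$ gives $\ord_{C_n}y>1$, which is impossible for a $(-1)$-completion.
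\end{proof}

Lemma \ref{Frame}(c) applies to every root of $P_t$ when $t$ is inner. So for any frame of type $(q,P)$, any frozen pair $(i,j)$ and any roots $\lambda$ of $P_i$ and $\mu$ of $P_j$, we have the \emph{frozen set}
\begin{equation}\label{Frozen}
F_{i,\lambda}\cap F^\vee_{j,\mu}=\{a_{i-1}=0,\ a_i=\lambda,\ b_j=\mu,\ b_{j+1}=0\}\subseteq V.
\end{equation}
It is finite by Lemma \ref{Frame}(d). The reversed frame has the same frozen sets, with $(j^\vee,\mu,i^\vee,\lambda)$ in place of $(i,\lambda,j,\mu)$. The main step of the proof is the corresponding statement for fibered modifications.

\begin{prop}\label{Compare}
Let $X$ have a frame of type $(q,P)$, and let $X'$ be a fibered modification of $X$. Then $X'$ has a frame $(a_t',b_t')$ of the same type such that $a_1'=y$, $a_t'=a_t$ on $C_t$ for $2\leq t\leq n$, and each frozen set \eqref{Frozen} is the same for both frames.
\end{prop}

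\begin{proof}
Take $a_1'=y$, and choose $a_2'$ equal to $a_2$ on $C_2$. For $2\leq t\leq n$ the quotient $b_{t+1}'/b_{t+1}$ is invertible on $C_t^\circ\cong\A^1$, so we can scale $u'_{t+1}$ to make it $1$ there. Choose the free constant in $a_n'$ so that $a_n'$ and $a_n$ have the same zero on $C_n$.

We show by induction on $t$ that $a_t'=a_t$ on $C_t$ and that the new frame satisfies the $t$-th equation \eqref{Eq}. By Lemma \ref{Frame}(b), that equation need only be checked on $C_t$. The case $t=2$ is therefore clear.

Let $k<t\leq l$, where $k,l$ are consecutive outer indices, and write $v=\ord_{C_t}$. Along $C_k$ the function $Z_k$ has a simple pole, while $Z_k'/Z_k=1$ and $a_k'=a_k$ on $C_k$. So Lemma \ref{Max} applies to
\begin{equation}\label{Two}
Z_k'-Z_k\qquad\text{and}\qquad Z_k(a_k'-a_k),
\end{equation}
and both are regular and constant on $C_t$. Moreover, $v(Z_k)=v(Z_t)=-q_t$ by \eqref{Z}, and then $v(a_k)=\delta_t^\vee$ by \eqref{Mono}. Thus
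\begin{equation}\label{Est}
v(Z_k'/Z_k-1)\geq q_t,\qquad v(a_k'/a_k-1)\geq q_t-\delta_t^\vee .
\end{equation}

\emph{Case 1: $t<l$.} By \eqref{Est}, the multiplicative group $\Gamma=\{\phi\mid v(\phi-1)\geq\delta_t\}$ contains $Z_k'/Z_k$ and $a_k'/a_k$, hence also $b_{k+1}'/b_{k+1}$. If $k<s\leq t$ and $\Gamma$ contains $b_s'/b_s$, then it contains $P_s(b_s')/P_s(b_s)$, because $v(b_s)\geq0$ and $v(P_s(b_s))=0$. The equations already established now give $b_s'/b_s\in\Gamma$ for $s=k+1,\dots,t$ in turn. In particular $b_t'=a_t$ on $C_t$, so $b_t'$ vanishes at $C_t\cap C_{t+1}$ and $a_t'=b_t'$. Also $a_{t-1}'b_{t+1}'=a_{t-1}b_{t+1}$ on $C_t$, which proves the $t$-th equation. That equation gives $b_{t+1}'/b_{t+1}\in\Gamma$, that is,
\begin{equation}\label{Key}
\ord_{C_t}(b_{t+1}'-b_{t+1})\geq\delta_t-1 .
\end{equation}

\emph{Case 2: $t=l$.} By \eqref{Mono}, on $C_l$ we have $b_l=c\,a_kZ_k$ and $b_l'=c\,a_k'Z_k'$ with the same constant $c$. By \eqref{Two}, their difference is constant on $C_l$. Since $a_l'$ and $a_l$ have the same zero on $C_l$, they agree there. Hence $Z_l'/Z_l=1$ on $C_l$. By \eqref{Z} and \eqref{Est}, also $Z_{l-1}'/Z_{l-1}=1$ on $C_l$. So $Z_l'/Z_{l-1}'=P_l(a_l')$ on $C_l$, which is the $l$-th equation. This completes the induction.

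Now let $(i,j)$ be frozen. The feather $F=F_{i,\lambda}$ is the same for both frames, since $a_i'=a_i$ on $C_i$. As $\delta_i\geq2$, the function $b_{i+1}'-b_{i+1}$ vanishes on $C_i$ by \eqref{Key}, hence on $F$ by Lemma \ref{Max}. The equations \eqref{Eq} for the inner indices $i+1,\dots,j$ then give $b_s'=b_s$ on $F$ for $i\leq s\leq j+1$. The divisions involved are allowed by Lemma \ref{Frame}(d). So the set $F\cap\{b_j=\mu,\ b_{j+1}=0\}$ is unchanged.
\end{proof}

\subsection{The big orbit}

Part (1) of Theorem \ref{Main} needs nothing further. To show that all points outside $S$ lie in $O$, we use some explicit fibered modifications.

Let $X$ be a $(-1)$-completion with a frame, and let $x$ be as in \ref{SubToric}. Let $k$ be outer, with $\rho_k=(m-1,1)$, and let $l$ be the next outer index, or $l=n+1$ if $k=n$. The \emph{shift at $l$} is the map $h_\tau(x,y)=(x+\tau y^m,y)$, $\tau\in\C$. The surface $X\setminus C_0$ is a blow-up of $\PP^1\times\A^1$. Compactifying the latter to $\PP^1\times\PP^1$ in the coordinates $(a_2+\tau y^m,y)$ gives a fibered modification $X^\tau$. Let $(a_t^\tau,b_t^\tau)$ be its frame from Proposition \ref{Compare}.

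\begin{lemma}\label{Shift}
\begin{itemize}
\item[(a)] If $F$ is a feather attached to $C_i$ with $i<l$, then $h_\tau$ acts on $F\cap V\cong\A^1$ by a translation proportional to $\tau$. This action is nontrivial if $i\geq k$ and $\delta_i=1$.
\item[(b)] We have $b_t^\tau=b_t\circ h_\tau$ for $2<t\leq l$, and $\gamma_t^\tau=\gamma_t$ for $2<t<l$. If $l\leq n$, then $\gamma_l^\tau=\gamma_l+c\tau$ with $c\neq0$.
\item[(c)] For $2\leq t\leq n$, the functions $a_t^\tau$ and $b_{t+1}^\tau$ lie in $\cO(V)[\tau]$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Along the open torus orbit of $C_i$ we use monomial coordinates $\theta=x^{q_i}/y^{p_i}$ and $z$, where $C_i=\{z=0\}$. The shift multiplies $x$ by $1+\tau y^m/x=1+\tau\theta^\nu z^d$, where $\nu$ is an integer and $d=mq_i-p_i>0$. So it fixes $C_i$ pointwise. On the feather at $\theta=\theta_0$ it adds $\tau q_i\theta_0^{\nu+1}$ to the coordinate $(\theta-\theta_0)/z$ if $d=1$, and it acts trivially if $d>1$. For $i\geq k$ we have $d=\delta_i$.

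(b) We have $a_2^\tau=a_2\circ h_\tau$, and we argue by induction on $t$. The $(t-1)$-st equation \eqref{Eq} gives $b_t^\tau=b_t\circ h_\tau$. Since $a_t^\tau=a_t$ on $C_t$, the number $\gamma_t^\tau-\gamma_t$ is the value of $b_t\circ h_\tau-b_t$ on $C_t$. Now $h_\tau$ fixes $C_t$ pointwise for $t<l$, and it adds $\tau$ to the coordinate $x/y^m$ on $C_l^\circ$.

(c) By induction, \eqref{Z} and \eqref{Mono} show that $b_t^\tau\in\cO(V)[y^{-1}][\tau]$. Its coefficients are linear combinations of its values. So they lie in $\cO(V)$, and for $t\leq n$ they are regular along $C_t^\circ$. Hence $\gamma_t^\tau=(b_t^\tau-a_t)|_{C_t}$ and $a_t^\tau$ are polynomial in $\tau$ as well.
\end{proof}

\begin{prop}\label{Move}
For a $(-1)$-completion $X$ we have $V\setminus O\subseteq S$.
\end{prop}

\begin{proof}
Reversions and fibered modifications do not change the frozen sets, so we may first improve $X$. Shifting successively at the outer indices $l>2$, we can give the $\gamma_l$ arbitrary values. For general values, $X^\vee$ is a $(-1)$-completion by Lemma \ref{Type}(b). Doing the same with $X^\vee$ and reversing back replaces $P_k(a)$ by $P_k(a+\sigma_k)$, with arbitrary $\sigma_k$, for each outer $k<n$. If $\lambda$ is a root of $P_k$, then $P_k(\sigma)$ and $(\lambda-\sigma)\dot P_k(\lambda)$ are different polynomials in $\sigma$, as their derivatives at $\lambda$ show (the dot denotes the derivative). Taking the $\sigma_k$ general, we may therefore assume that $X$ and $X^\vee$ are both $(-1)$-completions and that
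\begin{equation}\label{General}
P_k(0)\neq\lambda\dot P_k(\lambda)\qquad\text{for all outer $k<n$ and all roots $\lambda$ of $P_k$.}
\end{equation}
Now Lemma \ref{Frame}(c) applies to every root of every $P_t$.

Let $\xi\in V\setminus O$. By \eqref{InFiber} for $X$ and $X^\vee$, it lies on some $F=F_{i,\lambda}$ and on some $F^\vee_{j,\mu}$. We have $i\leq j$, since $a_t$ vanishes on $F$ for $t<i$. For any shift, \eqref{InFiber} applied to the reversion of $X^\tau$, together with \eqref{Z}, gives
$$0=b_{n+1}^\tau(\xi)=\lambda^{-q_{i+1}}\,b_{i+1}^\tau(\xi)^{q_i}\prod_{t>i}P_t(a_t^\tau(\xi))^{q_t}.$$
The factors are polynomials in $\tau$, so one of them vanishes identically. The feathers of a completion are disjoint, so by Lemma \ref{Frame}(c) only one factor vanishes at $\tau=0$. Hence, for all $\tau$,
\begin{equation}\label{Stuck}
b_{i+1}^\tau(\xi)=0\quad\text{if }j=i,\qquad\qquad a_j^\tau(\xi)=\mu\quad\text{if }j>i.
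\end{equation}

Suppose that the interval $(i,j]$ contains no outer index. Take the shift with $k\leq i\leq j<l$. By \eqref{Stuck} and Lemma \ref{Shift}(b), $b_{i+1}(h_\tau\xi)$ (if $j=i$) or $b_j(h_\tau\xi)$ (if $j>i$) is independent of $\tau$. By Lemma \ref{Frame}(d), $h_\tau$ acts trivially on $F$. So $\delta_i\geq2$, and in particular $i$ is inner. Symmetrically, if $[i,j)$ contains no outer index, then $\delta_j^\vee\geq2$ and $j$ is inner. Each of these two hypotheses thus implies the other, and under either one $(i,j)$ is frozen and $\xi\in S$.

It remains to exclude that both intervals contain an outer index. In that case we shift at the last outer index $l\leq j$. Then $l>i$, and
\begin{equation}\label{Linear}
b_l(h_\tau\xi)=a_l^\tau(\xi)+\gamma_l+c\tau,\qquad c\neq0 .
\end{equation}
If $j>l$, then \eqref{Mono} and \eqref{Z} show that $a_l^\tau(\xi)$ and $b_{i+1}^\tau(\xi)$ divide $a_j^\tau(\xi)=\mu\neq0$ in $\C[\tau]$. So both are constant. Then $h_\tau\xi=\xi$, and this contradicts \eqref{Linear}. Hence $j=l$, and $b_l(h_\tau\xi)=\mu+\gamma_l+c\tau$ has degree one in $\tau$. Lemma \ref{Frame}(d) gives $l=i+1$. Since $[i,j)$ contains an outer index, $i=k$ is outer. We see that $b_l\circ h_\tau-b_l$ takes the same value $c\tau$ at $\xi$ and on $C_l$.

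We compute these two values in the plane with coordinates $\theta=x/y^{m-1}$ and $y$. There $C_k=\{y=0\}$, and $F$ and $C_l$ are contracted to the points $a_k=\lambda$ and $a_k=0$ of this line. By \eqref{Z}, $yb_l$ is a polynomial $H(\theta,y)$ whose restriction to $C_k$ is a nonzero constant times $a_kP_k(a_k)$. The polynomial
$$b_l\circ h_\tau-b_l=\frac{H(\theta+\tau y,y)-H(\theta,y)}{y}$$
equals $\tau\,\partial H/\partial\theta$ on $C_k$. So $aP_k(a)$ has the same derivative at $\lambda$ and at $0$, contrary to \eqref{General}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
(1) Fix a frame of $X$, of type $(q,P)$, and write $\xi_{i,\lambda}$ for the point $F_{i,\lambda}\cap F^\vee_{i,\lambda}$. Given $\varphi\in\Aut(V)$, let $X'$ be the completion $V\xrightarrow{\varphi}V\subseteq X$. It is a $(-1)$-completion with the frame $(a_t\circ\varphi,b_t\circ\varphi)$. By Propositions \ref{Factor} and \ref{Compare}, we can also carry the frame of $X$ to a frame $(a_t',b_t')$ of $X'$ with the same frozen sets. Put $t'=t$ if the number of reversions used is even, and $t'=t^\vee$ if it is odd.

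The polynomial with index $t'$ of the new frame is $P_t$, up to a translation if $t$ is outer. We apply Lemma \ref{Type}(b) to both frames of $X'$. It shows that $q_{t'}=q_t$ and that $A_{t'}$ is an affine image of $A_t$. For inner $t$ we have $a_{t'}\circ\varphi=\alpha_ta'_{t'}$ with $\alpha_t\in\C^*$, and hence $A_{t'}=\alpha_tA_t$. Also $w_{t'}=w_t$, so the odd case occurs only if $X$ is symmetric. Comparing the frozen sets \eqref{Frozen} of the two frames, we obtain
$$\varphi(S)=S,\qquad\varphi(\xi_{i,\lambda})=\xi_{i',\alpha_i\lambda}\quad\text{if $(i,i)$ is frozen.}$$
Since $\alpha_iA_i=A_{i'}$, each $O_{i,B}$ is invariant, and so is $O_0$. A finite invariant set cannot meet $O$. Thus $O\subseteq O_0$.

(2) The set $S$ is finite and invariant, so $S\subseteq V\setminus O$. Proposition \ref{Move} gives equality. The remaining assertions follow because distinct feathers of a completion are disjoint.

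(3) If only $A_i$ is nonempty, then $S=\bigcup O_{i,B}$, so $O=O_0$ by (2). Suppose that $S\neq\emptyset$, and let $\alpha\in G(A_i)$. Some element of the torus of \ref{SubToric} acts on $C_i$ as multiplication by $\alpha$. It preserves $A_i$, and there are no other feathers, so it lifts to an automorphism of $V$. This automorphism maps $F_{i,\lambda}$ to $F_{i,\alpha\lambda}$ and preserves $S$. Hence it maps $\xi_{i,\lambda}$ to $\xi_{i,\alpha\lambda}$. As $i=i^\vee$ in the symmetric case, each $O_{i,B}$ is a single orbit.
\end{proof}

\begin{cor}\label{Criterion}
Let $F$ be a feather of a $(-1)$-completion, attached to $C_i$. Then $F\setminus D\subseteq O$ if and only if there is no frozen pair $(i,j)$ with $A_j\neq\emptyset$. In particular, $V$ is homogeneous if and only if there is no frozen pair $(i,j)$ with $A_i$ and $A_j$ both nonempty.
\end{cor}

\begin{proof}
By Theorem \ref{Main}(2), it suffices to show that $F$ meets $F^\vee_{j,\mu}$ whenever $(i,j)$ is frozen, $j>i$ and $\mu\in A_j$. By Lemma \ref{Frame}(d), $a_j$ takes the value $\mu$ at some point of $F\cap V$. This point is not on $F_{j,\mu}$, so it is on $F^\vee_{j,\mu}$.
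\end{proof}

\section{A Non-Homogeneous Surface with Feathers on Exceptional Components}\label{SecEx}

The following surface appears in \cite{Ko2} as an illustration of Definition 3.4 there.

\begin{ex}\label{Counter}
Take the chain with
$$\rho_2,\dots,\rho_6=(0,1),\ (1,3),\ (1,2),\ (2,3),\ (1,1),$$
and attach one feather to each of $C_3$ and $C_5$. This gives a $(-1)$-completion with boundary of type $[[0,0,-3,-2,-3,-2,-3]]$. We have $\E=\{4,5\}$ and $\Ev=\{3,4\}$, so the only frozen pair is $(3,5)$. Placing the feathers at $a_3=1$ and $a_5=1$, we get a frame with $a_t=b_t$ for all $t$ and
$$a_1a_3=a_2^3,\quad a_2a_4=a_3(a_3-1),\quad a_3a_5=a_4^3,\quad a_4a_6=a_5(a_5-1),\quad a_5a_7=a_6^3 .$$
On $F_{3,1}$ the function $a_4$ is a coordinate and $a_5=a_4^3$. Hence $V\setminus O=F_{3,1}\cap F^\vee_{5,1}$ consists of the three points
$$(a_1,\dots,a_7)=(0,0,1,\zeta,1,0,0),\qquad\zeta^3=1 .$$
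Thus $F_{3,1}\setminus D$ is not contained in $O$, although $3\in\Ev$.
\end{ex}

\end{document}
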